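# A short proof of Kang's theorem on Yang–Mills critical points over quantum Heisenberg manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang characterized, by two linear differential equations, the multiplication-type perturbations of a Grassmannian connection that are critical for the Yang–Mills functional on a quantum Heisenberg manifold. We give a short proof from the definitions. A closed formula for the Grassmannian connection shows that Kang's family contains Lee's constant-curvature connection. Along each line in the family through that connection, the functional is a constant plus a multiple of $t^2$, and the theorem follows. We also correct a constant in the printed statement, list all the solutions, and show that they are global minimizers.

## 1. Introduction

### Previous results

Connes and Rieffel [CR] defined a Yang–Mills functional for projective modules over $C^*$-dynamical systems. Kang [K] studied it on Abadie's module [A] over Rieffel's quantum Heisenberg manifold [R1]. Her main result [K, Theorem 5.1] determines which multiplication-type perturbations of a Grassmannian connection are critical. All numbering and quotations from [K] refer to the arXiv version.

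Kang's proof is the only one I know of. It has four stages:

1. The Grassmannian curvature is expressed through a Rieffel-type projection (Lemma 3.4 and Proposition 3.5).
2. This expression is expanded into triple sums (Lemma 3.7).
3. The commutators of the connection with multiplication-type elements are computed (Propositions 4.4 and 4.5, Corollary 4.6).
4. The results are substituted into Rieffel's Euler–Lagrange equations [R2, Theorem 1.1].

Lee [L] later wrote down a connection of constant curvature and verified the connection axioms by direct calculation. He showed that it minimizes the functional, by an argument going back to [CR], and presented it as different from Kang's critical points. Kang, Luef and Packer [KLP] characterized the critical points of constant curvature and gave further examples. Kang's theorem does not assume constant curvature, and both [KLP] and [BKL] quote the curvature of her Grassmannian connection from [K].

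### What is new

The proof below rests on two observations.

* It is easier to compute the Grassmannian connection itself than to expand its curvature. It equals Lee's connection plus explicit periodic functions. This replaces stages 1–3, and makes Lee's verification of the axioms unnecessary.
* Within Kang's family, criticality is decided by a single variation, along the line to Lee's connection. This replaces stage 4.

The other ingredient is the energy identity (10). It is due to Lee, following [CR], and we reprove it in a few lines. We assume only the construction of the algebra and the module, and the basic formalism of connections. No lemma of [K] and no Euler–Lagrange equation is used.

**A correction is necessary.** The equations printed in [K, Theorem 5.1] contain a constant $a_0$ that must be replaced by $0$. We prove the statement with this correction, in both directions and under weaker hypotheses. When $a_0=0$ it is Kang's statement verbatim. When $a_0\neq0$, as happens for her particular bump function, the printed statement is false. This is proved in Section 4.

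## 2. Definitions and statement

Fix a positive integer $c$ and real parameters $\hbar,\mu,\nu$ with $\hbar\mu\ne0$. Put
$$
a=2\hbar\mu,\qquad b=2\hbar\nu,\qquad \kappa=\frac{2\pi i}{a},\qquad e(t)=e^{2\pi it},\qquad M=\mathbb R\times\mathbb R/\mathbb Z .
$$

**The algebra** [R1]. The smooth quantum Heisenberg manifold $D$ consists of the smooth functions $\Phi$ on $M\times\mathbb Z$ that satisfy
$$
\Phi(x+1,y,p)=e\big(cp(y-pb/2)\big)\,\Phi(x,y,p)
$$
and decay rapidly in $p$, with all derivatives, locally uniformly on $M$. The product and involution are those of the crossed product by the translation $(x,y)\mapsto(x+a,y+b)$.

The Heisenberg Lie algebra $\mathfrak g$ has a basis $X,Y,Z$ with $[X,Y]=cZ$ and $Z$ central. It acts on $D$ by
$$
\delta_X=-\partial_y+2\pi icp\,(x-pa/2),\qquad \delta_Y=-\partial_x,\qquad \delta_Z=2\pi ip. \tag{1}
$$
(One display in [K] has an extra factor $c$ in $\delta_Z$. The relation $[\delta_X,\delta_Y]=c\delta_Z$ forces (1), as in [L, KLP].) The faithful trace $\tau(\Phi)=\int_0^1\!\int_0^1\Phi(x,y,0)\,dx\,dy$ satisfies $\tau\circ\delta_V=0$ for all $V\in\mathfrak g$.

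**The module** [A, K, L]. The smooth module $\Xi$ is the Schwartz space of $M$, with right action and $D$-valued inner product
$$
(f\cdot\Phi)(x,y)=\sum_{p\in\mathbb Z} f(x+pa,y+pb)\,\overline{\Phi(x+pa,y+pb,p)}, \tag{2}
$$
$$
\langle f,g\rangle(x,y,p)=\sum_{k\in\mathbb Z} e\big(-ckp(y-pb/2)\big)\,f(x+k,y)\,\overline{g(x+k-pa,y-pb)}. \tag{3}
$$
Let $E=\operatorname{End}_D(\Xi)$. Its trace $\tau_E$ takes the value $\tau(\langle g,f\rangle)$ on the operator $h\mapsto f\cdot\langle g,h\rangle$. Write $\|S\|^2=\tau_E(S^*S)$.

**Multiplication-type elements.** Let $T$ be the torus $\mathbb R^2/(\mathbb Z(a,b)+\mathbb Z(0,1))$. For $G\in C^\infty(T)$ define $m(G)\in E$ by
$$
m(G)f=\overline G f .
$$
This is the element $G(x,y)\delta_0(p)$ of [K]. It is skew-adjoint exactly when $G$ is imaginary, and it then acts as multiplication by $-G$.

**The functional** [C, CR]. A compatible connection is a family of operators $\nabla_V$ on $\Xi$, linear in $V\in\mathfrak g$, such that
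$$
\nabla_V(f\cdot\Phi)=(\nabla_Vf)\cdot\Phi+f\cdot\delta_V\Phi,\qquad
\delta_V\langle f,g\rangle=\langle\nabla_Vf,g\rangle+\langle f,\nabla_Vg\rangle .
$$
These connections form an affine space over the linear maps $H$ from $\mathfrak g$ to the skew-adjoint elements of $E$. The curvature $\Theta_{VW}=[\nabla_V,\nabla_W]-\nabla_{[V,W]}$ is a skew-adjoint element of $E$, and
$$
\mathrm{YM}(\nabla)=\|\Theta_{XY}\|^2+\|\Theta_{XZ}\|^2+\|\Theta_{YZ}\|^2 .
$$
We call $\nabla$ *critical* if the polynomial $t\mapsto \mathrm{YM}(\nabla+tH)$ has derivative zero at $t=0$ for every $H$, whether or not $H$ is of multiplication type.

**The Grassmannian connection.** Let $R\in C_c^\infty(\mathbb R)$ be real, with
$$
\sum_{p\in\mathbb Z}R(x+pa)^2=1,\qquad R(x)R(x+k)=0\quad(k\in\mathbb Z\setminus\{0\}). \tag{4}
$$
These are conditions (C-2) and (C-3) of [K], where a particular such $R$ is chosen for $|a|<1/2$. We allow any $R$ satisfying (4). Regard $R$ as an element of $\Xi$, and put
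$$
\nabla^R_Vf=R\cdot\delta_V\langle R,f\rangle .
$$
This is the connection called $\nabla^0$ in [K]. Finally, define the smooth, real, $a$-periodic functions
$$
s_j(x)=\sum_{p\in\mathbb Z}(x+pa)^jR(x+pa)^2\qquad(j=1,2).
$$

**Theorem.** *The curvature $(\Theta_{XY},\Theta_{XZ},\Theta_{YZ})$ of $\nabla^R$ is $(m(f_1),0,m(f_2))$, where*
$$
f_1=c\kappa\big(\tfrac12s_2'-s_1\big),\qquad f_2=\kappa(1-s_1').
$$
*Let $G_1,G_2,G_3\in C^\infty(T,i\mathbb R)$, and let $\nabla=\nabla^R+\mathbf G$, where $\mathbf G_X=m(G_1)$, $\mathbf G_Y=m(G_2)$ and $\mathbf G_Z=m(G_3)$. The following are equivalent.*

*(a) $\nabla$ is a critical point of $\mathrm{YM}$.*

*(b) With $\Delta=\partial_x^2+\partial_y^2$,*
$$
\partial_xG_1-\partial_yG_2=cG_3-f_1,\qquad \Delta G_3=f_2'. \tag{5}
$$

*(c) $\nabla$ minimizes $\mathrm{YM}$ among all compatible connections.*

The equivalence of (a) and (b) is Kang's theorem with the constant corrected.

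## 3. Proof

### Step 1. The connection in closed form

On the open set where $R(x)\ne0$, condition (4) leaves only the term $k=0$ in (3):
$$
\langle R,f\rangle(x,y,p)=R(x)\,\overline{f(x-pa,y-pb)} .
$$
By (2), $R\cdot\Phi$ depends only on the values of $\Phi$ on this set. Write $x_p=x+pa$. Then (1) and (2) give
$$
\begin{aligned}
R\cdot\langle R,f\rangle&=\sum_pR(x_p)^2f=f,\\
\nabla^R_Xf&=-\sum_pR(x_p)^2\big(\partial_yf+2\pi icp\,(x_p-pa/2)f\big),\\
\nabla^R_Yf&=-\sum_p\big(R(x_p)^2\,\partial_xf+R(x_p)R'(x_p)f\big),\\
\nabla^R_Zf&=-\sum_pR(x_p)^2\,2\pi ip\,f .
\end{aligned}
$$
Now $2\pi ip=\kappa(x_p-x)$ and $x_p-pa/2=(x_p+x)/2$. Differentiating (4) gives $\sum_pR(x_p)R'(x_p)=0$. Hence
$$
\nabla^R_X=-\partial_y+\tfrac{c\kappa}2(x^2-s_2),\qquad
\nabla^R_Y=-\partial_x,\qquad
\nabla^R_Z=\kappa(x-s_1), \tag{6}
$$
where functions act by ordinary pointwise multiplication.

The identity $R\cdot\langle R,f\rangle=f$ also shows that $Q=\langle R,R\rangle$ is a projection, and that $f\mapsto\langle R,f\rangle$ is an isometric module isomorphism $\Xi\to QD$ with inverse $\xi\mapsto R\cdot\xi$. Under this isomorphism:

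* $E$ becomes $QDQ$, and $\tau_E$ becomes $\tau$;
* $m(z)$ becomes $zQ$ for a constant $z$;
* $\nabla^R_V$ becomes $Q\delta_V$, which is a compatible connection.

Now change variables to
$$
A_1=G_1+\tfrac{c\kappa}2s_2,\qquad A_2=G_2,\qquad A_3=G_3+\kappa s_1 . \tag{7}
$$
This is a translation of $C^\infty(T,i\mathbb R)^3$. Write $\nabla(A)$ for the compatible connection $\nabla^R+\mathbf G$. By (6),
$$
\nabla(A)_X=-\partial_y+\tfrac{c\kappa}2x^2-A_1,\qquad
\nabla(A)_Y=-\partial_x-A_2,\qquad
\nabla(A)_Z=\kappa x-A_3 . \tag{8}
$$
The member $\nabla(0)$ of this family is Lee's connection.

For functions $u,v$ we have $[-\partial_y+u,-\partial_x+v]=\partial_xu-\partial_yv$. Take commutators in (8), and recall that multiplication by an imaginary function $w$ on $T$ is $m(-w)$. The curvature of $\nabla(A)$ is then
$$
\Theta_{XY}=m(\partial_xA_1-\partial_yA_2-cA_3),\qquad
\Theta_{XZ}=m(-\partial_yA_3),\qquad
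\Theta_{YZ}=m(\kappa-\partial_xA_3). \tag{9}
$$
Taking $G_1=G_2=G_3=0$ gives the stated curvature of $\nabla^R$.

### Step 2. The energy identity

We claim that every compatible connection $\nabla$ satisfies
$$
\mathrm{YM}(\nabla)=\|m(\kappa)\|^2+N(\nabla),\qquad
N(\nabla):=\|\Theta_{XY}\|^2+\|\Theta_{XZ}\|^2+\|\Theta_{YZ}-m(\kappa)\|^2 . \tag{10}
$$

Work in $QD$. For $S\in QDQ$, the Leibniz rule gives $[\nabla^R_V,S]=Q\delta_V(S)Q$. Differentiating $Q^2=Q$ gives $Q\delta_V(Q)Q=0$. Since $\tau$ is a trace and $\tau\circ\delta_V=0$,
$$
\tau\big([\nabla^R_V,S]\big)=\tau\big(Q\,\delta_V(S)\big)=-\tau\big(\delta_V(Q)S\big)=-\tau\big(Q\delta_V(Q)Q\,S\big)=0 .
$$
Write $\nabla=\nabla^R+H$. As $[Y,Z]=0$,
$$
\Theta_{YZ}=[\nabla^R_Y,\nabla^R_Z]+[\nabla^R_Y,H_Z]-[\nabla^R_Z,H_Y]+[H_Y,H_Z].
$$
The last three terms have trace zero, so $\tau_E(\Theta_{YZ})$ is independent of $\nabla$. Evaluating it at $\nabla(0)$ by (9), we get $\tau_E(\Theta_{YZ}-m(\kappa))=0$. Thus $\Theta_{YZ}-m(\kappa)$ is orthogonal to $m(\kappa)=\kappa Q$, and (10) is Pythagoras' theorem.

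### Step 3. One variation

We show that each of (a), (b) and (c) is equivalent to $N(\nabla(A))=0$.

By (9) and (10), for real $t$,
$$
\mathrm{YM}(\nabla(tA))=\|m(\kappa)\|^2+t^2N(\nabla(A)).
$$
If $\nabla(A)$ is critical, the derivative at $t=1$ vanishes, so $N(\nabla(A))=0$. If $N(\nabla(A))=0$, then $\nabla(A)$ is a global minimizer by (10). A global minimizer is critical. This settles (a) and (c).

By (9), $N(\nabla(A))=0$ means that $\partial_xA_1-\partial_yA_2-cA_3=0$ and that $A_3$ is constant. A smooth function on $T$ is constant exactly when it is harmonic, by integration by parts. Finally, (7) gives
$$
\partial_xA_1-\partial_yA_2-cA_3=\partial_xG_1-\partial_yG_2-cG_3+f_1,\qquad
\Delta A_3=\Delta G_3-f_2' .
$$
So $N(\nabla(A))=0$ is equivalent to (5). ∎

## 4. Complements

Nothing in this section is needed for the proof above.

### All the solutions

**Corollary.** *The solutions of (5) are exactly*
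$$
G_1=-\tfrac{c\kappa}2s_2+\alpha+\partial_y\varphi,\qquad
G_2=\beta+\partial_x\varphi,\qquad
G_3=-\kappa s_1,
$$
*where $\alpha,\beta\in i\mathbb R$ and $\varphi\in C^\infty(T,i\mathbb R)$. Each corresponding connection has curvature $(0,0,m(\kappa))$ and satisfies $\mathrm{YM}=4\pi^2/|a|$.*

*Proof.* By Step 3, (5) says that $A_3$ is constant and $\partial_xA_1-\partial_yA_2=cA_3$. Integration over $T$ forces $A_3=0$. The remaining condition is that $A_2\,dx+A_1\,dy$ is closed. The closed one-forms on a torus are the sums of a constant form and an exact form, so (7) gives the list.

The curvature is read off from (9). By (10), the energy is $|\kappa|^2\tau(Q)$, and $\tau(Q)=\int_{\mathbb R}R^2=|a|$ by (3) and (4). ∎

In particular, critical points always exist in Kang's family. They are global minimizers, contrary to [K, Remark 5.2], which calls them inflection points.

### The constant in the printed statement

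In [K, Theorem 5.1], the equations read
$$
\partial_xG_1-\partial_yG_2=cG_3-f_1+a_0,\qquad \Delta G_3=f_2'+ca_0, \tag{11}
$$
with $a_0=\int_{\mathbb T}f_1$, the mean of $f_1$ over a period. The normalization of this integral does not affect the following result.

**Proposition.** *The assertion "$\nabla^R+\mathbf G$ is critical if and only if (11) holds" is true exactly when $a_0=0$. This condition holds for every even $R$ satisfying (4). It fails for the function $R$ chosen in [K].*

*Proof.* If $a_0=0$, then (11) is (5), and the Theorem applies. If $a_0\ne0$, integrating the second equation over $T$ shows that (11) has no solution. Critical points nevertheless exist, by the Corollary.

The formula for $f_1$ gives
$$
a_0=-\frac{c\kappa}{a}\int_0^as_1\,dx=-\frac{c\kappa}{|a|}\int_{\mathbb R}xR(x)^2\,dx ,
$$
which vanishes when $R$ is even.

Kang's function, written for $a>0$, is supported in $[-a/2,a]$ and satisfies $R(x)^2+R(x+a)^2=1$ on $[-a,0]$. On that interval, therefore, $s_1(x)=x+a-aR(x)^2$. So the mean of $s_1$ is
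$$
\frac a2-\int_{-a/2}^0R(x)^2\,dx .
$$
This is positive, because $R$ is continuous, $R^2\le1$ and $R(-a/2)=0$. Hence $a_0\neq0$. ∎

The corrected equations (5) agree with Kang's own derivation. The two equations she obtains just before her theorem contain an undetermined constant $c_1$. Integrating the second over $T$ forces $c_1=0$, and they then become (5).

### A conflicting claim about minimality

It is asserted in [KLP, Theorem 5.1], and restated in [BKL, §2.2], that Lee's connection is not a global minimizer. This would contradict (10). The proposed competitor, with $\hbar=1$, has $A_1=A_2=0$ and $A_3=i\cos(\pi rx/\mu)$ for a real $r\ne0$.

Multiplication by this function commutes with the action (2) only if the function is $2\mu$-periodic, that is, only if $r\in\mathbb Z$. For other $r$ the formula does not define a connection. For a nonzero integer $r$, use (9) and
$$
\tau_E(m(G))=\tau\big(\langle R,\overline GR\rangle\big)=\int_MR^2G=\int_TG .
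$$
Direct integration then shows that the energy exceeds that of $\nabla(0)$ by $|\mu|(c^2+\pi^2r^2/\mu^2)>0$. So this example does not contradict (10) or Lee's theorem.

## References

[A] B. Abadie, *Generalized fixed-point algebras of certain actions on crossed products*, Pacific J. Math. 171 (1995), 1–21.

[BKL] S. M. Berge, S. Kang and F. Luef, *Yang–Mills connections and sigma-models on quantum Heisenberg manifolds*, arXiv:2203.14279.

[C] A. Connes, *C\*-algèbres et géométrie différentielle*, C. R. Acad. Sci. Paris Sér. A-B 290 (1980), A599–A604.

[CR] A. Connes and M. A. Rieffel, *Yang–Mills for non-commutative two-tori*, Contemp. Math. 62 (1987), 237–266.

[K] S. Kang, *The Yang–Mills functional and Laplace's equation on quantum Heisenberg manifolds*, J. Funct. Anal. 258 (2010), 307–327; arXiv:0904.4291.

[KLP] S. Kang, F. Luef and J. A. Packer, *Yang–Mills connections on quantum Heisenberg manifolds*, arXiv:1810.08486.

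[L] H. H. Lee, *On a minimum of Yang–Mills functional on quantum Heisenberg manifolds*, arXiv:0907.0465.

[R1] M. A. Rieffel, *Deformation quantization of Heisenberg manifolds*, Comm. Math. Phys. 122 (1989), 531–562.

[R2] M. A. Rieffel, *Critical points of Yang–Mills for noncommutative two-tori*, J. Differential Geom. 31 (1990), 535–546.
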